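# EXACT PROTECTIVE SCATTERING: THE COMPLETE WAVE FUNCTION OF A SINGLE MANY-PARTICLE SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** A projectile below the first inelastic threshold cannot excite its target, so a single system can be probed repeatedly. We determine what such collisions measure, without the Born or semi-classical approximations and with no restriction on the projectile mass. For one bound particle, the elastic amplitude on any interval of energies fixes the complex wave function up to a gauge transformation. For several particles this fails. If known multi-level scatterers are placed in any small region of space, elastic scattering at a single energy fixes the complete $N$-particle wave function, and for spinless particles the whole Hamiltonian, up to gauge. For forces of finite range we find exactly what can be measured about an arbitrary quantum target.

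## I. Introduction.

An unknown wave function is ordinarily found by consuming many copies of it. Aharonov, Anandan and Vaidman$^{1}$ observed that one copy is enough when an energy gap protects the state. The meaning of these "protective measurements" was debated,$^{2}$ and their residual disturbance was analyzed in Ref. 3. Modern single-copy protocols$^{4,5,6}$ reconstruct a $d$-dimensional gapped ground state in nearly optimal time.$^{6}$ They require controlled evolution of the system and gates acting on it, and they leave a small nonzero disturbance.

Nussinov$^{7}$ proposed instead to scatter projectiles whose kinetic energy is too small to excite the target. His scheme has two attractive features:

(a) The protection is exact, since it follows from energy conservation.

(b) The target is never controlled. It feels only its natural interaction $w$ with the projectile.

The reconstruction, however, is approximate. It rests on a semi-classical deflection or on the Born formula

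$$d\sigma/d\Omega\propto|\hat w(\xi)\,\hat\rho(\xi)|^2 , \tag{1}$$

with $\xi$ the momentum transfer. It needs heavy, weakly coupled projectiles, and it yields only the density $\rho$ of one particle.

The closest rigorous result is due to Uhlmann and Vasy.$^{8}$ For small unknown interactions, which may decay as a power, they show that the elastic $S$-matrix on an interval of low energies determines the Fourier transform of the averaged interaction in a ball. This again measures a density. The density fixes a many-particle ground state$^{9}$ when the mutual forces are known and there is no magnetic field. We shall assume neither.

Our purpose is to keep (a) and (b) and to obtain the complete wave function exactly. We first do this for one particle in Nussinov's own arrangement, where the new element is the recovery of the phase. We then show that his arrangement cannot work for general many-particle targets. Our main result is that it does work, at one energy, once a known scatterer with internal levels is added. These are uniqueness theorems for the scattering amplitude, including its phase. We do not claim an advantage in running time over Refs. 5 and 6.

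The paper is arranged as follows. Section II sets up scattering below threshold. Section III treats one particle, and Section IV gives the counterexamples. Section V introduces the reference scatterer. Section VI contains the main result, and Section VII its counterpart for arbitrary targets with forces of finite range. Section VIII discusses the number of collisions and the remaining idealizations.

## II. The General Formalism of Scattering Below Threshold.

The target has a separable Hilbert space $\mathcal H$ and a Hamiltonian $h$ with a nondegenerate ground state $\psi$, energy $E_0$ and gap $\Delta E>0$. Put $K=h-E_0$. The projectile has position $R$, momentum $P$ and arbitrary mass $M$. In units $\hbar=2M=1$,

$$H=P^2+K+V(R), \tag{2}$$

where $V(R)$ is a symmetric operator on $\mathcal H$. We assume:

(i) $\|VF\|\le\epsilon\|P^2F\|+C_\epsilon\|F\|$ for every $\epsilon>0$. Thus $H$ is self-adjoint and bounded below on $D(P^2)\cap D(K)$.

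(ii) $\|V(R)\psi\|\le C(1+|R|)^{-1-\delta}$ for some $\delta>0$.

Neither condition limits the strength of $V$.

We eliminate the closed channels following Feshbach.$^{10}$ Let $\iota f=f(R)\psi$, let $\Pi'$ project onto $\psi^\perp$, and put $H'=\Pi'H\Pi'$ and $v=\Pi'V\iota$. The inelastic threshold $E_{th}$ is the bottom of the essential spectrum of $H'$. For repulsive forces of any strength, $E_{th}\ge\Delta E$. If $0<E<E_{th}$ and $E$ is not an eigenvalue of $H'$, the open channel feels the symmetric optical potential

$$V_{opt}=\iota^*V\iota-v^*(H'-E)^{-1}v. \tag{3}$$

Fix $\frac12<s<\frac{1+\delta}2$, and let $L^2_s$ denote the space with norm $\|(1+|R|)^sf\|$. By (ii), $V_{opt}$ maps $L^2_{-s}$ into $L^2_s$. The free Green's operators $G_0^\pm=(P^2-E\mp i0)^{-1}$ map $L^2_s$ into $L^2_{-s}$, gaining two derivatives.$^{11}$ They obey

$$G_0^+-G_0^-=2\pi i\,\Gamma^*\Gamma, \tag{4}$$

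where $\Gamma^*g$ is the suitably normalized free wave with angular amplitude $g\in L^2(S^2)$.

Call $E$ *regular* if, in addition, $1+G_0^+V_{opt}$ is invertible on $L^2_{-s}$. The regular energies form an open set of full measure in $(0,E_{th})$. [The operator $G_0V_{opt}$ is compact, analytic in the upper half plane, small at large imaginary energy, and continuous up to the real energies in question. The analytic Fredholm theorem with boundary values$^{12}$ therefore applies.]

At a regular energy put $Y=\iota-(H'-E)^{-1}v$. The open-channel waves, the full scattering solutions and the $S$-matrix are

$$u^\pm=(1+G_0^\pm V_{opt})^{-1}\Gamma^*,\qquad \Psi^\pm=Yu^\pm,\qquad S=1-2\pi i\,\Gamma V_{opt}u^+ . \tag{5}$$

The limit of $(H-z)^{-1}$ as $z\to E$ from above exists between the weighted spaces and equals

$$G=(H'-E)^{-1}\Pi'+Y(1+G_0^+V_{opt})^{-1}G_0^+Y^*. \tag{6}$$

Equation (4) and the symmetry of $V_{opt}$ give the usual relations

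$$S^*S=SS^*=1,\qquad \Psi^+=\Psi^-S. \tag{7}$$

The unitarity of the elastic $S$-matrix is feature (a). Every collision leaves the target in $\psi$ with probability one, so all the data used below can be gathered on one system.

Adding a small bounded interaction $W$ of compact support in $R$ keeps $E$ regular. Equation (6) implies $\iota^*(1-VG)=(1+V_{opt}G_0^+)^{-1}Y^*$, which yields the two-potential formula

$$S_W=S-2\pi i\,(\Psi^-)^*W(1+GW)^{-1}\Psi^+ . \tag{8}$$

Our concrete targets consist of $N$ identical bosons or fermions of known mass $m$, with coordinates $X=(r_1,\dots,r_N)$:

$$h=\frac1{2m}\big(-i\nabla_X+A(X)\big)^2+U(X), \tag{9}$$

$$V(R)=V_0(R)+\sum_jw(R-r_j). \tag{10}$$

The real field $A$ is smooth. The potential $U$ is a continuous function bounded below, plus finitely many Coulomb terms, and it may be a Hermitian matrix in spin. Both respect permutations and are otherwise arbitrary and unknown. The operator $h$ is defined by closing its quadratic form on smooth functions of compact support. The function $w$ and the bounded projectile–nucleus potential $V_0$ are known.

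Let $Z$ be the union of the Coulomb singularities and the planes $r_i=r_j$. It has codimension three, so its complement is connected.

We use two standard facts. First, the gap makes $\psi$ and $(-i\nabla_X+A)\psi$ decay exponentially in the $L^2$ sense.$^{13}$ Second, there is unique continuation:$^{14}$ a vector function in $H^2_{loc}$ satisfying $|\nabla^2F|\le C(|F|+|\nabla F|)$ locally on a connected open set vanishes identically if it vanishes on an open subset.

## III. Protective Scattering: One Bound Particle.

Take $N=1$, no spin and $V_0=0$. Let $w\ne0$ be real, radial and $C^2$, with $w$ and its first two derivatives decaying exponentially.

**Result 1.** *If two such targets have the same $S$-matrix on an interval of regular energies, there is a smooth real function $\theta$ with*

$$\psi_2=e^{i\theta}\psi_1,\qquad A_2=A_1-\nabla\theta,\qquad U_2-U_1=\text{const}. \tag{11}$$

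The projectile couples only to the position of the particle, so the phase must come from double scattering. We continue the amplitude to high energy, where the leading term is the familiar Born limit,$^{15}$ and find the current two orders further down.

The kernel of $S-1$ is a known multiple of

$$T(k',k)=\langle e^{ik'\cdot R}\psi,\,(V-VGV)\,e^{ik\cdot R}\psi\rangle . \tag{12}$$

Fix a small $\xi\neq0$ and a unit vector $\omega\perp\xi$, and set

$$k=\zeta\omega-\xi/2,\qquad k'=\zeta\omega+\xi/2,\qquad E=\zeta^2+\xi^2/4 . \tag{13}$$

Since $V(R)\psi$ decays exponentially, $T$ is analytic in a half strip $\mathrm{Re}\,\zeta>0$, $0<\mathrm{Im}\,\zeta<\gamma_0$. It is continuous down to the measured real interval. By Schwarz reflection the data determine it throughout the half strip.

Write $\zeta=\sigma+i\gamma$ and remove the factor $e^{i\sigma\omega\cdot R}$ by a boost. With $\rho=|\psi|^2$ and $\hat\rho(\xi)=\int e^{-i\xi\cdot r}\rho\,dr$, this gives

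$$T=\hat w(\xi)\hat\rho(\xi)-\langle f',\mathcal R f\rangle,\qquad \mathcal R=\big[2\sigma(\omega\cdot P-i\gamma)+B\big]^{-1}. \tag{14}$$

Here $B=H+\gamma^2-\xi^2/4$, and

$$f=e^{-(\gamma\omega+i\xi/2)\cdot R}V\psi,\qquad f'=e^{(\gamma\omega+i\xi/2)\cdot R}V\psi .$$

For small $\gamma$ both vectors lie in $D(H)$, and they do not depend on $\sigma$.

The operator $2\sigma\,\omega\cdot P+B$ is self-adjoint, so $\|\mathcal R\|\le1/(2\sigma\gamma)$. The bounded operator $D=(\omega\cdot P-i\gamma)^{-1}$ and its adjoint preserve $D(H)$. Applying the resolvent identity once on each side,

$$\langle f',\mathcal Rf\rangle=\frac{\langle f',Df\rangle}{2\sigma}-\frac{\langle D^*f',BDf\rangle}{4\sigma^2}+\frac{\langle BD^*f',\mathcal RBDf\rangle}{4\sigma^2}. \tag{15}$$

The last term is $O(\sigma^{-3})$. Letting $\sigma\to\infty$ therefore determines $\hat w\hat\rho$ for small $\xi$. Both factors are real analytic and $\hat w\not\equiv0$, so $\rho$ is determined.

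The coefficient $\langle D^*f',BDf\rangle$ is determined as well. Every term of $B$ except $K$ contributes an integral of $\rho$ against a known function. Hence we know $\langle D^*f',KDf\rangle$.

Write $D^*f'=a(R,r)\psi(r)$ and $Df=b(R,r)\psi(r)$. Since $K\psi=0$, an integration by parts in $r$ gives

$$\langle a\psi,Kb\psi\rangle=\frac1{2m}\int dR\,dr\,\big(\rho\,\nabla_r\bar a\cdot\nabla_rb-2i\,\bar a\,\nabla_rb\cdot J\big), \tag{16}$$

where $J=\mathrm{Im}\,\bar\psi\nabla\psi+A\rho$ is $m$ times the probability current. The first term is known.

For the second term use translation covariance:

$$b=e^{-(\gamma\omega+i\xi/2)\cdot r}\,b_0(R-r),\qquad a=e^{(\gamma\omega+i\xi/2)\cdot r}\,a_0(R-r).$$

Here $b_0=Df_0$ and $a_0=D^*f_0'$, with $f_0=e^{-(\gamma\omega+i\xi/2)\cdot R}w(R)$ and $f_0'=e^{(\gamma\omega+i\xi/2)\cdot R}w(R)$. The second term of Eq. (16) becomes

$$-\frac1m\,c\cdot\hat J(\xi),\qquad c=\langle a_0,\,(P-i\gamma\omega+\xi/2)\,b_0\rangle . \tag{17}$$

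The component of $c$ along $\omega\times\xi$ vanishes by reflection symmetry. The component along $\xi$ drops out because $\nabla\cdot J=0$.

To evaluate the remaining component, let $t$ be the coordinate along $\omega$. Then $(Df_0)(t)=i\int_{-\infty}^te^{-\gamma(t-t')}f_0(t')\,dt'$, and so

$$\omega\cdot c=\langle f_0',Df_0\rangle=\frac i2\int d^2R_\perp\,e^{-i\xi\cdot R_\perp}\Big[\int dt\,w(R_\perp+t\omega)\Big]^2 . \tag{18}$$

The bracket is real and not identically zero, so $\omega\cdot c\ne0$ for small $\xi$. We thus know $\omega\cdot\hat J(\xi)$ for every $\omega\perp\xi$, while $\xi\cdot\hat J(\xi)=0$. This gives $\hat J$ near the origin, and $J$ follows by analyticity.

By unique continuation, $\rho>0$ on a dense open set. There $J/\rho=\nabla\arg\psi+A$, so $A_1$ and $A_2$ have the same curl. After a gauge transformation we may take $A_1=A_2$. The ratio $\psi_2/\psi_1$ is then locally constant on that set, and the Schrödinger equation shows that $U-E_0$ is the same there for both targets. By continuity $K_1=K_2$. Equation (11) follows because the ground state is nondegenerate.

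## IV. The Limits of Scattering on the Target Alone.

One might expect higher terms of the expansion to reveal a many-particle wave function in the same way. In general they cannot.

**Result 2.** *There are two-particle targets with different ground-state currents, and three-particle targets with different $|\psi(X)|^2$, whose elastic amplitudes coincide at all energies and angles. This holds for every projectile mass and every $w$ of Section III.*

If $h$ is rotation invariant and $V_0=0$, then $T(k',k)$ depends only on the energy and on $k\cdot k'$. Space inversion of the target replaces the amplitude by $T(-k',-k)$. Time reversal replaces it by $T(-k,-k')$. Neither changes it, so we need only rotation-invariant targets that violate these symmetries.

For three spinless bosons take $A=0$ and

$$U_\pm=|X|^2\pm e^{-|X|^2}\,r_1\cdot(r_2\times r_3)\prod_{i<j}\big(r_i^2-r_j^2\big). \tag{19}$$

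These potentials are invariant under rotations and permutations, and inversion exchanges them. Their ground states are positive and have equal energies. If the ground states coincided, subtracting the Schrödinger equations would give $(U_+-U_-)\psi=0$, which is false.

For two spinless bosons take $U=|X|^2$ and

$$A_\pm=\pm\kappa\,e^{-|X|^2}\,\nabla_X(r_1\cdot r_2), \tag{20}$$

with $\kappa\neq0$ small enough that the ground state remains nondegenerate. Time reversal exchanges the two targets, so their gauge-invariant currents $\mathrm{Im}\,\bar\psi\nabla_X\psi+A|\psi|^2$ are opposite. These currents are nonzero. Otherwise $A_\pm$ would be locally a gradient wherever $\psi\ne0$, whereas its curl vanishes on no open set.

## V. Protective Scattering with a Reference.

Some ingredient must be added, and it should preserve (a) and (b). We add a known scatterer, the *reference*, which interacts with the projectile alone and only while the projectile is inside a fixed open ball $O$.

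The reference has a ground level $|0\rangle$ and $n\ge0$ excited levels $|1\rangle,\dots,|n\rangle$ of energy $\lambda$. Its coupling is

$$W=\sum_{j=0}^nz_j\,\phi_j(R)\,|j+1\rangle\langle j|+\text{h.c.},\qquad |n+1\rangle\equiv|0\rangle, \tag{21}$$

with small complex numbers $z_j$ and complex profiles $\phi_j\in C_c^\infty(O)$. [Equivalently, the levels may belong to the projectile, and $W$ is then a static field inducing transitions among them.]

Fix a regular energy $E$. Fix $\lambda$ so large that $L=H+\lambda-E$ is strictly positive for the targets being compared. Target and reference together form a system of the type in Section II, with ground state $\psi\otimes|0\rangle$. Its elastic matrix $S_W$ is unitary, so both are left unexcited.

By *the data* we mean $S_W$ at the one energy $E$, for all $n$, all profiles and all sufficiently small $z_j$.

Expand Eq. (8) in the $z_j$ and $\bar z_j$. The monomial $z_0z_1\cdots z_n$ uses each upward transition once. Starting from $|0\rangle$, there is only one order in which this can happen, as in Feynman's clock construction.$^{16}$ Between transitions the reference is excited and the propagator is $L^{-1}$. By Eq. (7), the coefficient of this monomial is $-2\pi i(-1)^nS\,M_n$, where

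$$M_n=\Psi^*\,\phi_n\,Q\,\phi_{n-1}\,Q\cdots Q\,\phi_0\,\Psi . \tag{22}$$

Here $\Psi$ is the restriction of $\Psi^+$ to $O$, and $Q=1_OL^{-1}1_O$ is a bounded self-adjoint operator on $L^2(O;\mathcal H)$. Thus every $M_n$ is measured. The series is an expansion in the reference coupling only, and it is exact in $V$.

For $f\in C_c^\infty(\mathbb R^3)$ write $V[f]=\int f(R)V(R)\,dR$. This operator is bounded, by (i).

**Result 3.** *If two targets give the same data, there is a partial isometry $\tau:\mathcal H_1\to\mathcal H_2$, independent of $R$, such that in $O$*

$$\tau\Psi_1=\Psi_2,\qquad \tau^*\tau\Psi_1=\Psi_1,\qquad \tau Q_1=Q_2\tau . \tag{23}$$

*Moreover, $\tau$ maps $D(K_1)$ into $D(K_2)$, and for all $f\in C_c^\infty(O)$*

$$\tau\Big(K_1\!\int\! f+V_1[f]\Big)=\Big(K_2\!\int\! f+V_2[f]\Big)\tau . \tag{24}$$

The first step is the Gelfand–Naimark–Segal construction. Related arguments identify finite-dimensional systems under time-dependent control.$^{17}$ Consider the vectors

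$$\phi_nQ\cdots Q\phi_0\Psi g,\qquad g\in L^2(S^2),$$

and let $\mathcal M$ be their closed span. The scalar product of two of them is a matrix element of some $M_{n+n'}$, with the two outermost profiles multiplied together. These products agree for the two targets. Matching corresponding vectors therefore defines a unitary map $\Theta:\mathcal M_1\to\mathcal M_2$.

Letting $\phi_n\to1$ boundedly shows that $\mathcal M$ contains every $\Psi g$ and is invariant under $Q$. It is also invariant under multiplication by profiles. This family of operators is closed under adjoints, so $\mathcal M^\perp$ is invariant too. Extend $\Theta$ by zero on $\mathcal M_1^\perp$. Then $\Theta$ commutes with the profiles and satisfies Eq. (23) in place of $\tau$.

Next take $F\in D(H_1)$ with compact support in $O$. Because $H_1$ is local in $R$, we have $Q_1L_1F=F$. Hence

$$\Theta F=Q_2\,\Theta L_1F .$$

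The right side is the restriction to $O$ of a vector in $D(H_2)$. The left side has compact support in $O$, since $\Theta$ commutes with the profiles. Multiplying by a cutoff shows that $\Theta F\in D(H_2)$ and $L_2\Theta F=\Theta L_1F$. Thus

$$H_2\,\Theta F=\Theta\,H_1F . \tag{25}$$

Apply this to both $F$ and $R_kF$. Since $[H,R_k]=-2\partial_k$, we obtain $\partial_k\Theta F=\Theta\,\partial_kF$.

Now let $F=f(R)\eta$ with $\eta\in D(K_1)$. Then $\Theta F=f\,m_\eta$, where $m_\eta=\Theta(1_O\eta)$, and the last identity says that $\nabla m_\eta=0$. Since $O$ is connected, $m_\eta$ is a constant vector, which we call $\tau\eta$. By density $\Theta=1\otimes\tau$, which proves Eq. (23).

Finally, $f\tau\eta\in D(H_2)$ implies $\tau\eta\in D(K_2)$. For $F=f\eta$ the kinetic terms cancel in Eq. (25), and integration over $R$ gives Eq. (24).

## VI. Protective Scattering: $N$ Bound Particles.

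We return to the targets of Eqs. (9) and (10), now with arbitrary $N$ and with spin allowed. Let $w$ be a nonzero Coulomb, Yukawa or Gaussian potential, of either sign and any strength, and suppose that (ii) holds. [For Yukawa and Gaussian forces, (ii) follows from the decay of $\psi$ when $V_0$ has short range. For Coulomb forces it holds when the target is neutral, since $\|V(R)\psi\|=O(|R|^{-2})$ by the multipole expansion and Hardy's inequality.] The ball $O$ may have any size and position.

**Result 4.** *Suppose two targets made of the same species of particle give the same data at one regular energy. Then $N_1=N_2$, and*

$$\psi_2=e^{i\theta(X)}\tau_0\psi_1,\qquad A_2=A_1-\nabla\theta,\qquad (U_2-E_{0,2})\tau_0=\tau_0(U_1-E_{0,1}). \tag{26}$$

*Here $\theta$ is a smooth real symmetric function, and $\tau_0$ is a constant partial isometry of the spin space with $\tau_0^*\tau_0\psi_1=\psi_1$. For spinless particles one may take $\tau_0=1$.*

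The factor $\tau_0$ is a fixed relabeling of spin states, which a spin-independent force cannot detect. If there is no vector potential, $\theta$ is constant, and the wave function is fixed together with all its nodes and signs.

We begin by showing that $\tau$ preserves the positions of the particles. For real $f\in C_c^\infty(O)$ with $\int f=0$, Eq. (24) reduces to $\tau V_1[f]=V_2[f]\tau$. Each $V[f]$ is multiplication by the bounded continuous function

$$\int f(R)\Big(V_0(R)+\sum_jw(R-r_j)\Big)dR . \tag{27}$$

A countable dense set of such $f$ separates unordered configurations, even those with different particle numbers. To see this, suppose $X$ and $X'$ give equal values. Then

$$d(R)=\sum_jw(R-r_j)-\sum_jw(R-r_j')$$

is constant in $O$. It is real analytic away from finitely many points and tends to zero at infinity, so it vanishes. Since $\hat w\neq0$ almost everywhere, Fourier transformation gives $\sum_je^{-i\xi\cdot r_j}=\sum_je^{-i\xi\cdot r'_j}$. Hence the configurations coincide.

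The functions (27) thus define an injective continuous map from configurations into $\mathbb R^{\mathbb N}$. Such a map takes Borel sets to Borel sets (the Lusin–Souslin theorem$^{18}$). Since $\tau$ intertwines the commuting operators $V[f]$, it intertwines their joint spectral projections. It therefore intertwines multiplication by every bounded Borel function of the configuration.

In particular, $\tau V_1[f]=V_2[f]\tau$ for all $f$. Choosing $\int f=1$ in Eq. (24) then gives

$$\tau K_1=K_2\tau\quad\text{on }D(K_1). \tag{28}$$

We must exclude the possibility that $\tau$ annihilates the ground state. The projection $q=1-\tau^*\tau$ commutes with $K_1$ and with all functions of the configuration, and hence with $H_1$. For $g\ne0$, the function $q\Psi_1^+g$ therefore solves the Schrödinger equation in the variables $(R,X)$. By Eq. (23) it vanishes for $R\in O$.

The singularities of this equation lie on finitely many planes of codimension three. Unique continuation, after rescaling $X$, shows that the solution vanishes everywhere. Projecting onto $\psi_1$ gives

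$$(u_1^+g)(R)\;q\psi_1=0 .$$

But $u_1^+g\not\equiv0$ by Eq. (5), so $q\psi_1=0$. Thus $\tau\psi_1$ is a unit vector annihilated by $K_2$, and we may choose the phase of $\psi_2$ so that $\tau\psi_1=\psi_2$.

Since $\tau\ne0$ preserves configurations, $N_1=N_2$. An operator that commutes with all functions of the configuration is multiplication by a bounded spin matrix $\tau(X)$, compatible with permutations.

It remains to find $\tau(X)$. Take a small ball in $\mathbb R^{3N}$ that avoids $Z$ and its own permuted images. Any smooth spinor $\eta$ supported in it extends, by symmetrization or antisymmetrization, to a state in $D(K_1)$. The same is true of $X_k\eta$. Apply Eq. (28) to both, and use $[K,X_k]=-(\partial_k+iA_k)/m$. The result is

$$\nabla\tau(X)=i\,(A_1-A_2)\,\tau(X)\quad\text{off }Z. \tag{29}$$

It follows that $\tau(X)$ is smooth off $Z$ and that $\tau(X)^*\tau(X)$ is a nonzero constant. Equality of mixed derivatives shows that $A_1-A_2$ is curl free off $Z$, and by continuity everywhere. Hence $A_1-A_2=\nabla\theta$ and $\tau(X)=e^{i\theta}\tau_0$.

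A permutation can change $\theta$ only by a constant. That constant is zero because the permutation has finite order. Substituting $\tau(X)$ into Eq. (28) gives the last relation of Eq. (26).

In particular, the reference distinguishes both pairs of targets in Section IV whenever the force is one of those treated here, for example a Gaussian.

## VII. Protective Scattering: Forces of Finite Range.

The preceding argument used the tail of the force inside $O$. We now consider a force with no tail, and we drop every assumption about the constitution of the target. Let $\mathcal H$ and $K$ be arbitrary as in Section II. Let $V(R)$ be uniformly bounded and vanish outside a closed ball $\mathcal B$, and let $O$ be any ball disjoint from $\mathcal B$.

Define the *visible part* of the target as the smallest closed subspace that contains $\psi$ and is invariant under $e^{itK}$ and all $V[f]$.

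**Result 5.** *Two such targets give the same data at one regular energy if and only if a unitary map between their visible parts carries $\psi_1,K_1,V_1(R)$ to $\psi_2,K_2,V_2(R)$, the last for almost every $R$.*

Multi-channel inverse problems have been solved from boundary data in all channels.$^{20}$ Here only one channel is open. There may be infinitely many closed ones, and their thresholds are unknown.

The "if" part holds because the visible part reduces $H$, so that $S_W$ can be computed within it.

For the converse take $\tau$ from Result 3. Since $V=0$ in $O$, Eq. (24) gives Eq. (28) directly. As before, $(u_1^+g)\,q\psi_1=0$ in $O$.

Outside $\mathcal B$ the wave $u_1^+g$ solves the free equation and is real analytic. If it vanished in $O$, it would vanish outside $\mathcal B$. The free wave $\Gamma^*g$ would then be purely outgoing, which forces $g=0$. Hence $q\psi_1=0$, and again $\tau\psi_1=\psi_2$.

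We must show that $\delta V=V_2\tau-\tau V_1$ vanishes. We shall use the following fact twice:

(∗) If $F\in D(H)$ vanishes in $O$ and $LF$ vanishes outside $\mathcal B$, then $F$ vanishes outside $\mathcal B$.

[Represent $K$ as multiplication by a real function. Outside $\mathcal B$, almost every component of $F$ solves a scalar Helmholtz equation and is therefore real analytic.]

For $F\in L^2(O;\mathcal H_1)$ set

$$F'=L_2^{-1}\tau F-\tau L_1^{-1}F .$$

It vanishes in $O$ by Eq. (23), and $L_2F'=-\delta V\,L_1^{-1}F$. By (∗), $F'$ is supported in $\mathcal B$.

Let $\Phi_i$ solve $L_i\Phi_i=0$ in a cube containing $\mathcal B$ in its interior. Let $\chi$ be a cutoff supported in the cube and equal to one near $\mathcal B$. Then

$$0=\langle L_2(\chi\Phi_2),F'\rangle=-\langle L_1^{-1}\,\delta V^*\Phi_2,\,F\rangle .$$

Since $F$ is arbitrary, $L_1^{-1}\delta V^*\Phi_2$ vanishes in $O$. By (∗) it too is supported in $\mathcal B$. Pairing it with $L_1(\chi\Phi_1)$ gives

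$$\int\langle\Phi_2(R),\,\delta V(R)\,\Phi_1(R)\rangle\,dR=0 . \tag{30}$$

We insert the exponentially growing solutions of Sylvester and Uhlmann, in Hähner's periodic form.$^{19}$ Their estimate survives the presence of an unbounded $K$, as we now check.

Let $\zeta=\alpha+i\beta$ with $\alpha\perp\beta$ and $|\alpha|=|\beta|$, and let $\eta\in D(K)$. The function $\Phi=e^{\zeta\cdot R}(\eta+\varrho)$ solves $L\Phi=0$ if

$$\big(P^2-2i\zeta\cdot P+K+\lambda-E+V\big)\varrho=-(K+\lambda-E+V)\eta . \tag{31}$$

Choose the cube, of side $\ell$, with one edge along $\alpha$. Impose antiperiodic conditions in that direction and periodic conditions in the other two. Without $V$, the operator on the left is normal. Its imaginary part is $-2\alpha\cdot P$, whose modulus is at least $2\pi|\alpha|/\ell$, whatever the spectrum of $K$. For large $|\alpha|$ the Neumann series in $V$ converges, and $\|\varrho\|=O(1/|\alpha|)$.

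Given $\xi$, choose $\alpha$ and $\mu$ so that $\xi,\alpha,\mu$ are mutually orthogonal and $\alpha^2=\mu^2+\xi^2/4$. Use

$$\zeta_1=\alpha+i(\mu+\xi/2),\qquad \zeta_2=-\alpha+i(\mu-\xi/2).$$

As $|\alpha|\to\infty$, Eq. (30) becomes

$$\int e^{i\xi\cdot R}\,\langle\eta_2,\,\delta V(R)\,\eta_1\rangle\,dR=0 . \tag{32}$$

This holds for all $\xi$ and for dense sets of $\eta_1,\eta_2$, so $\delta V=0$ almost everywhere.

The projection $\tau^*\tau$ now commutes with $K_1$ and $V_1$ and fixes $\psi_1$. Hence $\tau$ is isometric on the visible part of the first target and maps it onto that of the second.

## VIII. Summary and Discussion.

Exact protection and the absence of control over the target place no obstacle in the way of measuring a complete wave function. For one particle the target alone suffices. For many particles it does not, but a known reference and one energy do. The projectile need not be heavy or weakly coupled. The measurement also reveals the protecting Hamiltonian, a point relevant to the debate in Ref. 2.

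Each measured coefficient costs a polynomial number of collisions. Interference with an unscattered beam makes one collision a bounded, unbiased sample of the real or imaginary part of $\langle g',S_Wg\rangle$. Set $z_j=te^{i\vartheta_j}$ with independent uniform phases, and weight the sample by $t^{-n-1}e^{-i\sum_j\vartheta_j}$. Its mean is the coefficient of $z_0\cdots z_n$, up to $O(t^2)$. After $N_c$ collisions the statistical error is $O(t^{-n-1}N_c^{-1/2})$. With $t=\sqrt\epsilon$, precision $\epsilon$ therefore takes

$$N_c=O(\epsilon^{-n-3}) \tag{33}$$

collisions, all on the same target. The constant depends on the target and the profiles.

Consider also a compact family of the targets of Section VI, on which these coefficients and the wave function, modulo the freedom in Eq. (26), vary continuously. Pairs whose wave functions differ by at least $\epsilon$ form a compact set. By Result 4, each such pair is separated by a matrix element of $S$ or of one coefficient. Finitely many of these numbers, known to finite precision, then separate all the pairs. Thus a finite number of collisions fixes the wave function to within $\epsilon$ with any desired confidence.

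We have not bounded that number, and we expect it to be large. Section III uses analytic continuation. The reference reaches the target through evanescent waves, whose amplitude falls rapidly with distance.

Several idealizations remain. The target is anchored in space, the beam is monochromatic, and the projectile is distinguishable from the bound particles. The reference is fully known, has no direct interaction with the target, and may have arbitrarily many levels. Section IV shows that something beyond the bare experiment is necessary. It does not show that internal levels are necessary, and whether an ordinary known potential could replace them remains open.
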